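\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{\bf Theorem}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\Cc}{C^{\mbox{\tiny causal}}}
\newcommand{\Cn}{C^{\mbox{\tiny non-causal}}}

\begin{document}
\title{Causal versus Non-Causal Side Information\\ - A Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jafar proved that non-causal side information $S_T$ at a transmitter is worth at most $H(S_T|S_R)$ bits per channel use more than causal side information, where $S_R$ is the side information of the receiver. In particular, the two capacities are equal when $S_R$ determines $S_T$. We prove both statements with one chain of four inequalities, without computing either capacity. The idea is that a single symbol of a non-causal encoder becomes a causal strategy when the side information at all other times is frozen. The only coding theorem used is the one for an ordinary discrete memoryless channel. The same chain handles the degraded broadcast channel and the multiple access channel, where the transmitters' side information may now be correlated. A separate argument based on the law of large numbers gives the bound for every relay channel, degraded or not, and for every network whose transmitters share the same side information.
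\end{abstract}

\section{Introduction}
A transmitter may learn the state of its channel as it occurs, or it may know the whole state sequence in advance. Shannon \cite{Shannon} found the capacity in the first case, and Gel'fand and Pinsker \cite{GP} found it in the second. Jafar \cite{Jafar} related the two. His main result (Theorems 1 and 4, numbered as in the arXiv version) is
\begin{equation}\label{eq:main}
0\;\le\;\Cn-\Cc\;\le\; H(S_T|S_R),
\end{equation}
so that the capacities agree when $S_T$ is a function of $S_R$. He obtains the equality by reducing the Gel'fand--Pinsker expression to the causal capacity formula of Caire and Shamai \cite{CS}. A genie bound on the value of receiver side information then gives (\ref{eq:main}). Multiple access and degraded relay channels each receive a converse of their own.

Other proofs of the equality are known. The textbook proof \cite[Ch.~7]{EK} identifies both capacities with one formula, using a converse and a matching scheme such as the multiplexed codebooks of Goldsmith and Varaiya \cite{GV}. Como and Y\"uksel \cite{CY} and \c{S}en, Alajaji, Y\"uksel and Como \cite{SAYC} found the corresponding formulas for multiple access channels with correlated side information. Recently Lapidoth, Ni and Wang \cite{LNW} dispensed with formulas. They fix a good typical state sequence and reorder the channel uses so that the actual states reproduce it. Their argument allows ergodic states and any network in which no node both transmits and receives. It requires the receivers to know the state, so it gives the equality but not the bound (\ref{eq:main}).

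This paper addresses three questions.
\begin{enumerate}
\item {\it Direct comparison:} Can all of (\ref{eq:main}) be read off from a given non-causal code, with no capacity formula, genie bound or reordering?
\item {\it Several transmitters:} Does the multiple access version need the independence assumed in \cite{Jafar}?
\item {\it Relays:} Does the relay version need degradedness?
\end{enumerate}
Section~\ref{sec:main} answers the first question with a proof of a few lines, which depends only on Section~\ref{sec:model}. The later sections treat the multiuser versions and show that neither assumption is needed. The capacity expressions that accompany the equalities in \cite{Jafar} play no part in our proofs, and are recovered in the Appendix.

\section{Background and Channel Model}\label{sec:model}
We use the model of \cite{Jafar}. Alphabets are finite and logarithms are to base two. The triples $(S_i,S_{T,i},S_{R,i})$ of state, transmitter side information and receiver side information are i.i.d., with an arbitrary joint law. They are independent of the message $W$, a uniform string of $\lceil nR\rceil$ bits. The channel $P(Y|X,S)$ is memoryless. A causal encoder sends $X_i=x_i(W,S_T^i)$, a non-causal encoder sends $X_i=x_i(W,S_T^n)$, and the decoder sees $(Y^n,S_R^n)$. The capacities $\Cc$ and $\Cn$ are the suprema of the rates at which the average error probability can be made to vanish. Capacity regions are taken to be closed.

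We use the direct part of the channel coding theorem \cite[Ch.~3]{EK}: a discrete memoryless channel (DMC) with input $U$ and output $Z$ has capacity at least $I(U;Z)$, for every input law. Following Shannon \cite{Shannon}, fix a function $f$ and transmit $X=f(U,S_T)$ at every channel use. This is a causal operation, and it creates a DMC from $U$ to $(Y,S_R)$. Therefore
\begin{equation}\label{eq:strategy}
I(U;Y|S_R)=I(U;Y,S_R)\le \Cc
\end{equation}
whenever $U$ takes finitely many values, $U$ is independent of $(S,S_T,S_R)$, and $X=f(U,S_T)$.

\section{Comparing the Causal and Non-Causal Capacities}\label{sec:main}
\begin{theorem}[Jafar]\label{thm:main}
For every channel as above, $\Cc\le\Cn\le\Cc+H(S_T|S_R)$. In particular, $\Cn=\Cc$ if $S_T$ is a function of $S_R$.
\end{theorem}

\proof Every causal code is a non-causal code, which gives the first inequality. For the second, take non-causal codes of rate $R$ with vanishing error probability. Let
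\[
Q_i=(S_{T,j})_{j\ne i}
\]
be the transmitter side information at all times except $i$. Then, with $\epsilon_n\to0$,
\begin{align}
n(R-\epsilon_n)&\le I(W;Y^n|S_T^n,S_R^n)\label{eq:a}\\
&\le\sum_{i=1}^n I(W;Y_i|Q_i,S_{T,i},S_{R,i})\label{eq:b}\\
&\le\sum_{i=1}^n I(W;Y_i|Q_i,S_{R,i})+nH(S_T|S_R)\label{eq:c}\\
&\le n\Cc+nH(S_T|S_R).\label{eq:d}
\end{align}
Here (\ref{eq:a}) is Fano's inequality, since $W$ is independent of the side information.

Inequality (\ref{eq:b}) is memorylessness. Given $(W,S_T^n,S_R^n)$ the outputs are independent, and the law of $Y_i$ depends on $S_R^n$ only through $S_{R,i}$. Thus $H(Y^n|W,S_T^n,S_R^n)=\sum_iH(Y_i|W,S_T^n,S_{R,i})$, while $H(Y^n|S_T^n,S_R^n)\le\sum_iH(Y_i|S_T^n,S_{R,i})$.

Inequality (\ref{eq:c}) is the chain rule. The $i$th term of (\ref{eq:b}) is at most $I(W,S_{T,i};Y_i|Q_i,S_{R,i})$, which is at most $I(W;Y_i|Q_i,S_{R,i})+H(S_{T,i}|S_{R,i})$.

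For (\ref{eq:d}), condition on $Q_i=q$. This leaves the joint law of $W$ and $(S_i,S_{T,i},S_{R,i})$ unchanged, and it makes $X_i$ a function of $(W,S_{T,i})$ alone. So (\ref{eq:strategy}) applies with $U=W$ and gives $I(W;Y_i|Q_i=q,S_{R,i})\le\Cc$ for every $q$.

Divide by $n$ and let $n\to\infty$.\hfill\QED

\medskip
In the last step $n$, $i$ and $q$ are constants, and the message set of the old code serves as the input alphabet of a DMC. Nobody has to observe $q$, because it only names a function $f$. Of the $n$ letters of side information on which $X_i$ may depend, the $n-1$ frozen ones therefore cost nothing. The remaining one costs at most $H(S_T|S_R)$.

\subsection{Relation to Earlier Proofs}
Lines (\ref{eq:a}) and (\ref{eq:b}) are the usual opening of a converse, except that $Q_i$ is kept. The textbook proof discards $Q_i$ and replaces $W$ by $X_i$. To reach Theorem~\ref{thm:main} it must then average the input laws into a single-letter formula, show that the formula is causally achievable when the receiver knows $S_T$, and prove a genie bound to take that knowledge away again. Keeping $Q_i$ replaces these three stages by one use of the chain rule, because each remaining term is already a causal rate. The proof in \cite{Jafar} needs the Gel'fand--Pinsker converse as well. In contrast with \cite{LNW}, we select no typical sequence, and we have no schedule to construct, analyze or invert. We do use the ordinary coding theorem, which \cite{LNW} does not. Section~\ref{sec:relay} shows how to avoid that too, at the cost of a longer proof.

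Conditioning on the states at other times is a known device. It occurs in multiple access converses where the receiver knows those states \cite{CY,SAYC}; see also \cite{NEL}. What we add is that it needs no such knowledge, and that it compares the two capacities directly.

\section{The Multiple Access Channel with Correlated Side Information}
Transmitter $k\in\{1,2\}$ now has its own independent message $W_k$ and sees only $S_{Tk}$. Put $S_T=(S_{T1},S_{T2})$, with any joint law, and write $C_\Sigma$ for sum capacity. For nonempty $J\subseteq\{1,2\}$ let $R_J=\sum_{k\in J}R_k$ and $W_J=(W_k)_{k\in J}$, and similarly for other variables.

The place of the DMC coding theorem is taken by that of Ahlswede and Liao \cite[Ch.~4]{EK}. For a multiple access channel $P(Z|U_1,U_2)$ without state, and any finitely supported law $P(Q)P(U_1|Q)P(U_2|Q)$, the capacity region contains all nonnegative pairs with $R_J\le I(U_J;Z|U_{J^c},Q)$ for every $J$.

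\begin{theorem}\label{thm:mac}
For the multiple access channel, $0\le\Cn_\Sigma-\Cc_\Sigma\le H(S_{T1},S_{T2}|S_R)$. If $(S_{T1},S_{T2})$ is a function of $S_R$, the causal and non-causal capacity regions are equal.
\end{theorem}
For independent $S_{T1},S_{T2}$ this is in \cite[Theorems 6 and 8]{Jafar}. The equality for correlated side information is in \cite{SAYC}.

\medskip
\proof Let $(R_1,R_2)$ be achievable non-causally. Repeat (\ref{eq:a})--(\ref{eq:c}) with $W_J$ in place of $W$, and with $W_{J^c}$ added to the conditioning of each mutual information. Let $Q$ consist of an independent uniform time $i$ together with $Q_i$, and let unindexed channel variables refer to that time. We obtain
\[
R_J\le r_J+H(S_T|S_R)+\epsilon_n,\qquad r_J=I(W_J;Y|W_{J^c},S_R,Q).
\]
The variables $W_1$, $W_2$, $Q$ and $(S,S_T,S_R)$ are independent, and $X_k$ is a function of $U_k=(W_k,Q)$ and $S_{Tk}$. These functions causally create a channel without state from $(U_1,U_2)$ to $(Y,S_R)$. By the coding theorem, the causal region contains the pentagon with bounds $r_J$.

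The corner $\bigl(I(W_1;Y|S_R,Q),\,r_{\{2\}}\bigr)$ of this pentagon has sum $r_{\{1,2\}}$, which proves the bound on sum capacity. If $H(S_T|S_R)=0$, the pentagon contains $\bigl((R_1-\epsilon_n)^+,(R_2-\epsilon_n)^+\bigr)$, which proves the equality of the regions.\hfill\QED

\section{The Degraded Broadcast Channel}
Let $Z_k=(Y_k,S_{Rk})$ be the observation of receiver $k$. Degradedness means that $P(Z_2|X,S_T)$ is obtained by following $P(Z_1|X,S_T)$ with a fixed channel. Receiver 1 can then simulate receiver 2 and decode both messages. With either kind of side information, the sum capacity is therefore the single user capacity of receiver 1, as noted in \cite{Jafar}. Theorem~\ref{thm:main} gives
\[
0\le\Cn_\Sigma-\Cc_\Sigma\le H(S_T|S_{R1}).
\]
General broadcast channels are included in the next section.

\section{The Relay Channel and General Networks}\label{sec:relay}
Consider finitely many nodes and independent uniform messages $W_m$. Node $k$ has input $X_k$ and observation $Z_k=(Y_k,S_{Rk})$. States and side information are i.i.d.\ over time, and the network is memoryless. All transmitting nodes see the same $S_T$. The $i$th input of node $k$ is a function of its own messages, of $Z_k^{i-1}$, and of $S_T^i$ (causal) or $S_T^n$ (non-causal). A node decodes from its own messages and $Z_k^n$; if it also transmits, we include $S_T$ in $S_{Rk}$. Put
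\[
h_m=\max\{H(S_T|S_{Rk}):\mbox{node $k$ must decode $W_m$}\}.
\]

\begin{theorem}\label{thm:net}
If the rates $(R_m)$ are achievable non-causally, then $\bigl((R_m-h_m)^+\bigr)$ belongs to the causal capacity region. In particular, for any relay channel with $S_T$ at the source and the relay and $S_D$ at the destination,
\[
0\le\Cn-\Cc\le H(S_T|S_D).
\]
\end{theorem}

Jafar \cite{Jafar} gives the last inequality for physically degraded relay channels. Our proof borrows from \cite{LNW} the idea of matching the actual states to a sequence agreed in advance. Their reordering is not available to a relay, which must receive before it forwards. We therefore run several copies of the code side by side, as in the stacked networks of Koetter, Effros and M\'edard \cite{KEM}, and reorder only across copies. Standard random hashing then removes the need for the decoders to know the schedule.

\medskip
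\proof [Simulation] Let $p_a=P(S_T=a)$, discarding letters of probability zero. Take non-causal codes of length $n$ with error probability $e_n\to0$, and run $N$ copies with independent messages. In place of $S_T^n$, copy $j$ uses a public sequence $A_j=(A_{j,1},\ldots,A_{j,n})$. All the $A_{j,i}$ are drawn in advance, independently, with law $p$.

Transmission proceeds in rounds $i=1,\ldots,n$. At each time $t$ in round $i$, the nodes look for the first copy $j$ that has not been served in this round and has $A_{j,i}=S_{T,t}$. If there is one, each node sends its $i$th symbol for that copy, computed from $A_j$, its messages for that copy, and its observations in that copy's earlier slots. Otherwise the nodes send fixed dummy symbols. The round ends when all $N$ copies have been served. This rule is causal.

Given all the $A_j$ and the entire actual sequence $(S_{T,t})_{t\ge1}$, the schedule is fixed and the network is memoryless. The slots of copy $j$ occur in the correct order and carry side information $A_j$. Copy $j$ thus behaves exactly as the original code does given $S_T^n=A_j$. Averaging, decoders that knew the schedule would recover all copies with probability at least $1-Ne_n$.

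[Duration] Each round uses fresh actual states and fresh letters $A_{j,i}$, so the round lengths are i.i.d. A round has length $\tau=\max_aT_a$, where $T_a$ is the time needed to serve the copies that are waiting for $a$. The variable $T_a$ is distributed as a sum of $N$ independent terms, each zero with probability $1-p_a$ and otherwise geometric with mean $1/p_a$. Each term has mean $1$ and second moment at most $2/p_a$. Hence
\[
\mathrm{E}\,\tau\le N+\sum_a\mathrm{E}|T_a-N|\le N+\sum_a\sqrt{2N/p_a}.
\]
Given $\delta>0$, fix $N$, independently of $n$, so that $\mathrm{E}\,\tau<(1+\delta)N$. Stop transmission at time $L=\lceil(1+\delta)Nn\rceil$. By the law of large numbers, all rounds have ended by then with probability tending to one. Decoders that knew $S_T^L$ would therefore fail with probability at most $Ne_n+o(1)\to0$.

[Decoding] Node $k$ runs this decoder once for every sequence $a^L$ with
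\[
P(S_T^L=a^L\,|\,S_{Rk}^L)\ge2^{-L(H(S_T|S_{Rk})+\delta)}.
\]
There are at most $2^{L(H(S_T|S_{Rk})+\delta)}$ such sequences. By the law of large numbers, the true one is among them with probability tending to one. Regard the $N$ copies of $W_m$ as one string. Each node that wants this string obtains a list of at most $2^{L(h_m+\delta)}$ candidates, which contains it with probability tending to one.

Now let the string be $(V_m,g_m(V_m))$, where $V_m$ is a uniform payload and $g_m$ is an independent, public, uniformly random function with $b_m=\lceil L(h_m+2\delta)\rceil$ output bits. (If the string has at most $b_m$ bits, draw it publicly and give this message rate zero.) The strings are still independent and uniform, so the analysis above applies. The node outputs the payload of a list entry of the form $(v,g_m(v))$. Given the transmitted strings and the lists, the values $g_m(v)$ with $v\ne V_m$ are uniform. A wrong payload therefore passes this test with probability at most $2^{L(h_m+\delta)-b_m}\le2^{-L\delta}$.

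Fix a value of the public randomness for which the error probability is at most its average. This gives deterministic causal codes with vanishing error probability and rates tending to $(R_m/(1+\delta)-h_m-2\delta)^+$. Other block lengths are reached by bounded padding. Let $\delta\to0$.\hfill\QED

\section{Conclusion}
Jafar's comparison of causal and non-causal side information follows from the first two lines of the ordinary converse, one use of the chain rule, and the observation that a frozen non-causal encoder is a causal strategy. The frozen values need not be known to anyone, so the argument also applies to multiple access transmitters with different, correlated side information. When all transmitters share their side information, a causal network can instead choose its state sequences in advance and wait for them. This yields the same bound for relay channels and other networks whose capacity is unknown.

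\appendix
\section{The Capacity Expressions}
Assume that $S_T$ is a function of the decoder's side information. We recover the expressions given in \cite{Jafar} for this case.

\paragraph{Single user and multiple access channels.}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:mac} show that it suffices to time-share among strategies $X_k=f_k(U_k,S_{Tk})$ with $U_1$, $U_2$ and $(S,S_T,S_R)$ independent. Given $S_R$, the $U_k$ remain independent, each $X_k$ is a function of $U_k$, and $Y$ depends on the $U_k$ only through the inputs. Therefore
\[
I(U_J;Y|U_{J^c},S_R)=I(X_J;Y|X_{J^c},S_R).
\]
The inputs have a law of the form $P(X_1|S_{T1})P(X_2|S_{T2})$. Every such law occurs: let $U_k$ be a table of independent input letters $U_k(a)\sim P(X_k|S_{Tk}=a)$, and send $U_k(S_{Tk})$. The corners of an averaged pentagon are the averages of the corners. So the common capacity region is the closed convex hull of the pentagons $R_J\le I(X_J;Y|X_{J^c},S_R)$ over these laws. For one user this reads $C=\max_{P(X|S_T)}I(X;Y|S_R)$.

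\paragraph{Degraded relay channel.}
For the channel law $P(Y_R|X_S,X_R,S_T)P(Y_D|Y_R,X_R,S_D)$, the common capacity is
\[
\max_{P(X_S,X_R|S_T)}\min\bigl\{I(X_S,X_R;Y_D|S_D),\;I(X_S;Y_R|X_R,S_T)\bigr\}.
\]
On a relay channel without state, with inputs $U_S,U_R$ and outputs $Z_R,Z_D$, decode-and-forward achieves $\min\{I(U_S,U_R;Z_D),I(U_S;Z_R|U_R)\}$ for every input law \cite{CE}. Take $Z_D=(Y_D,S_D)$ and $Z_R=(Y_R,S_T)$. Let the inputs be tables, with the pairs $(U_S(a),U_R(a))\sim P(X_S,X_R|S_T=a)$ independent over $a$. Given $S_T=a$, the unused entries are independent of all other variables, so the two terms are those displayed. One code is used across all states, since a separate code for each state would give only the average of the minima.

For the converse, Fano's inequality bounds $n(R-\epsilon_n)$ by each of
\begin{align*}
I(W;Y_D^n|S_D^n)&\le\sum_iI(X_{S,i},X_{R,i};Y_{D,i}|S_{D,i}),\\
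I(W;Y_R^n,Y_D^n|S_D^n)&=\sum_iI(W;Y_{R,i}|Y_R^{i-1},Y_D^{i-1},S_D^n)\le\sum_iI(X_{S,i};Y_{R,i}|X_{R,i},S_{T,i}).
\end{align*}
Both lines use memorylessness. The second also uses degradedness and the fact that $(Y_R^{i-1},S_D^n)$ determines $(X_{R,i},S_{T,i})$. The inputs at time $i$ are independent of $S_{D,i}$ given $S_{T,i}$, and both summands on the right are concave in $P(X_{S,i},X_{R,i}|S_{T,i})$. Averaging this law over $i$ completes the proof.\hfill\QED

\begin{thebibliography}{99}

\bibitem{Shannon}
C.~E. Shannon, ``Channels with side information at the transmitter,'' {\em IBM J. Res. Develop.}, vol.~2, pp.~289--293, 1958.

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' {\em Problems of Control and Information Theory}, vol.~9, pp.~19--31, 1980.

\bibitem{Jafar}
S.~A. Jafar, ``Capacity with causal and noncausal side information: A unified view,'' {\em IEEE Trans. Inform. Theory}, vol.~52, pp.~5468--5474, 2006. arXiv:cs/0511001.

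\bibitem{CS}
G.~Caire and S.~Shamai, ``On the capacity of some channels with channel state information,'' {\em IEEE Trans. Inform. Theory}, vol.~45, pp.~2007--2019, 1999.

\bibitem{EK}
A.~El Gamal and Y.-H. Kim, {\em Network Information Theory}. Cambridge University Press, 2011.

\bibitem{GV}
A.~J. Goldsmith and P.~P. Varaiya, ``Capacity of fading channels with channel side information,'' {\em IEEE Trans. Inform. Theory}, vol.~43, pp.~1986--1992, 1997.

\bibitem{CY}
G.~Como and S.~Y\"uksel, ``On the capacity of memoryless finite-state multiple-access channels with asymmetric state information at the encoders,'' {\em IEEE Trans. Inform. Theory}, vol.~57, pp.~1267--1273, 2011.

\bibitem{SAYC}
N.~\c{S}en, F.~Alajaji, S.~Y\"uksel, and G.~Como, ``Memoryless multiple access channel with asymmetric noisy state information at the encoders,'' {\em IEEE Trans. Inform. Theory}, vol.~59, pp.~7052--7070, 2013. We refer to the version arXiv:1201.4109.

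\bibitem{LNW}
A.~Lapidoth, B.~Ni, and L.~Wang, ``The equivalence of causal and noncausal state information on bipartite networks with state-cognizant receivers,'' arXiv:2604.25504, 2026.

\bibitem{NEL}
P.~Noorzad, M.~Effros, and M.~Langberg, ``The benefit of encoder cooperation in the presence of state information,'' arXiv:1707.05869, 2017.

\bibitem{KEM}
R.~Koetter, M.~Effros, and M.~M\'edard, ``A theory of network equivalence, Part I: Point-to-point channels,'' {\em IEEE Trans. Inform. Theory}, vol.~57, pp.~972--995, 2011.

\bibitem{CE}
T.~M. Cover and A.~El Gamal, ``Capacity theorems for the relay channel,'' {\em IEEE Trans. Inform. Theory}, vol.~25, pp.~572--584, 1979.

\end{thebibliography}
\end{document}
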